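\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
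\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cyc}{\overset{XYZ}{\sigma}}

\begin{document}

\title{Compactness and classification of Einstein manifolds\\ with parallel skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agricola and Ferreira proved that a complete Einstein manifold with parallel skew torsion $H$ and Einstein constant $\lambda>0$ is compact with finite fundamental group. We find the exact range of this conclusion: it is $\lambda>-\kappa(H)$, where $\kappa(H)$ is an explicit algebraic invariant, positive whenever $H$ has no kernel. The threshold is optimal for each individual $3$-form, and the compactness statement needs only a lower Ricci bound. We then classify the manifolds with $\lambda>0$, up to normal homogeneous spaces. Their universal covers are products of such spaces, Riemannian Einstein manifolds, nearly K\"ahler $6$-manifolds, nearly parallel $G_2$ manifolds, and members of one explicit family on $N^7\times(S^3)^{j-1}$, with $N^7$ a $3$-Sasakian manifold. We also prove a structure theorem for every sign of $\lambda$, local homogeneity for $-\kappa(H)<\lambda<0$, and a sharp bound for $|\pi_1|\cdot\vol$ when $0\neq\lambda>-\kappa(H)$.
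\end{abstract}

%=====================================================================
\section{Preliminaries}
%=====================================================================

\subsection{Introduction}

Naturally reductive spaces, Sasakian manifolds, nearly K\"ahler manifolds and nearly parallel $G_2$ manifolds have one feature in common. Each carries a $3$-form $H$ that is parallel for the metric connection
$$
\nabla_XY=\nabla^g_XY+\tfrac12H(X,Y).
$$
Following Agricola and Ferreira \cite{AF}, such a triple $(M^n,g,H)$ is called \emph{Einstein with parallel skew torsion} if $\Ric^\nabla=\lambda g$. Their main theorem says that $\lambda=s^\nabla/n$ is constant, and that a complete $M$ with $\lambda>0$ is compact with finite fundamental group. Compactness is deduced there from $\Ric^g\geq\Ric^\nabla$ and the Bonnet--Myers theorem.

Two questions remain. For which $\lambda$ is compactness forced? And which manifolds satisfy the hypothesis $\lambda>0$? The sign of $\Ric^g$ does not answer the first question: Example \ref{exa:S3S3} gives data $(H,\lambda)$ that force compactness although $\Ric^g$ has negative eigenvalues.

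\medskip\noindent{\bf Outline.}
We average the curvature at one point over the stabilizer of $H$. This gives a homogeneous model with the same torsion and the same Einstein constant, which takes the place of the space form in Riemannian comparison geometry. Its Killing form leads to a quadratic form $q_H\geq0$ that depends only on $H$; let $\kappa(H)$ be its least eigenvalue. We prove the following for complete manifolds with $\nabla H=0$.
\begin{enumerate}
\item If $\Ric^\nabla+q_H\geq c\,g$ with $c>0$, then $M$ is compact and $\pi_1(M)$ is finite (Theorem \ref{thm:myers}). In the Einstein case the condition reads $\lambda>-\kappa(H)$. For \emph{every} pair $(H,\lambda)$ that occurs and violates this inequality, both conclusions fail on some manifold with these data (Theorem \ref{thm:optimal}).
\item An indecomposable, simply connected Einstein manifold with $H\neq0$ is nearly K\"ahler of dimension $6$, or nearly parallel $G_2$, or a quotient of a product of a Lie group and manifolds $N_1,\dots,N_r$. The $N_i$ are $3$-Sasakian of dimension $7$ if $\lambda>0$, Einstein--Sasaki if $\lambda=0$, and negative $3$-Sasakian of dimension at least $15$ if $\lambda<0$ (Theorem \ref{thm:structure}).
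\item For $\lambda>0$, the quotients with $r\geq1$ all belong to one explicit family (Theorem \ref{thm:positive}).
\item For $0\neq\lambda>-\kappa(H)$, the number $|\pi_1(M)|\,\vol(M)$ is at most the volume of the model, with equality only for quotients of the model (Theorem \ref{thm:volume}). This fails for $\lambda=0$.
\end{enumerate}
We do not list the homogeneous models themselves. For $\lambda>0$ they are normal homogeneous spaces $G/K$ with scalar Casimir operator. For simple $G$ these were classified by Wang and Ziller \cite{WZ}; for non-simple $G$ the problem is, as far as we know, open.

\subsection{Earlier work on parallel torsion}

Cleyton and Swann \cite{CS} classified parallel torsion with irreducible holonomy by means of Berger algebras, and Moroianu and Schwahn \cite{MS1} completed their result. In the reducible case, Cleyton, Moroianu and Semmelmann \cite{CMS} constructed a local submersion with locally homogeneous fibres, and gave a local classification when the holonomy acts trivially on the vertical space. These papers are the closest to ours. The splitting of $H$ in Lemma \ref{lem:split} is theirs, working with the stabilizer of $H$ was proposed in \cite{MS1}, and adding the solder form to the connection form is used in \cite{CMS}. Further classifications assume closed torsion \cite{MS2}, a $G_2$ structure \cite{MSe}, or a Hermitian structure with parallel curvature \cite{BP}.

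Concerning the Einstein equation, Ivanov and Stanchev \cite{IS} studied the constancy of $s^\nabla$ under weaker assumptions on $H$. The equation has been solved on several given classes of manifolds, among them isotropy irreducible spaces \cite{CGW}, $\mathcal S$-manifolds \cite{Ch}, and $3$-$(\alpha,\delta)$-Sasaki manifolds of dimension $4m+3$. On the last class it reads $\delta(2-m)=5\alpha$ \cite{AD}; Lemma \ref{lem:signs} shows that the resulting restriction on $m$ is a general one. Averaging of curvature tensors goes back to Simons \cite{Si}, and the Sasakian case of Theorem \ref{thm:myers} to Hasegawa and Seino \cite{HS}.

\subsection{Notations and review of algebraic curvature tensors}

All manifolds are connected, and $\nabla H=0$ throughout. We write $H_X=H(X,\cdot)$, put $|A|^2=-\tr A^2$ for skew endomorphisms, and set $S(X,X)=|H_X|^2$. Then $\Ric^g=\Ric^\nabla+\frac14S$. The Einstein constant $\lambda$ is always a real number.

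All tangent spaces are isomorphic to one Euclidean space $V$ with a $3$-form $H$, the \emph{type} of the torsion. Let $K\subset\mathrm{SO}(V)$ be the identity component of the stabilizer of $H$, with Lie algebra $\fk$. Let $F\subset V$ be its fixed space, and $\ker H=\{X:H_X=0\}$. If $M$ is simply connected, $\nabla$ is a connection on a principal $K$-bundle $P$ of orthonormal frames, and $K$-invariant tensors on $V$ define parallel tensors on $M$.

In each frame, $R^\nabla$ is a pair symmetric map $R:\Lambda^2V\to\fk$ satisfying the Bianchi identity
\begin{equation}\label{eq:bianchi}
\cyc\,\langle R(X,Y)Z,U\rangle=\cyc\, H(H(X,Y),Z,U)=(H_U\cdot H)(X,Y,Z),
\end{equation}
where $\sigma$ is the cyclic sum; see \cite[\S2]{CMS}. We call any such $R$ \emph{admissible}. Two admissible tensors differ by an element of the space $\cK$ of algebraic Riemannian curvature tensors with values in $\fk$. We have $[A,H_X]=H_{AX}$ for $A\in\fk$. Together with pair symmetry and \eqref{eq:bianchi}, this shows that
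\begin{equation}\label{eq:fixed}
\text{for }\xi\in F,\quad R(\xi,\cdot)=0\ \text{ and }\ H_\xi\text{ lies in the centre of }\fk .
\end{equation}
In particular $F=0$ on an Einstein manifold with $\lambda\neq0$.

We call $H$ \emph{decomposable} if $V=V'\oplus V''$ is a non-trivial $K$-invariant orthogonal splitting with $H\in\Lambda^3V'\oplus\Lambda^3V''$. Then $K$ is the product of the two stabilizers and both distributions are $\nabla^g$-parallel. Hence $(M,g,H)$ is locally a product \cite[Lemma 3.2]{CMS}, and by de Rham's theorem globally so if $M$ is complete and simply connected. The subspace $\ker H$ always splits off.

The values of all $W\in\cK$ span an ideal $\fb\subset\fk$, the \emph{Berger algebra}. Write
$$
V=V_0\oplus V_1\oplus\dots\oplus V_r
$$
orthogonally, where $\fb$ acts trivially on $V_0$ and non-trivially and irreducibly on the other summands. By pair symmetry, $W(X,Y)=0$ if $X\in V_0$ or if $X,Y$ lie in different summands. The Bianchi identity then gives $W=W_1+\dots+W_r$, with $W_i\in\cK$ supported on $V_i$. Thus $\fb=\fb_1\oplus\dots\oplus\fb_r$ with $\fb_i\subset\so(V_i)$. The $V_i$ are pairwise inequivalent, hence $K$-invariant. To each $\fb_i$ we may apply Berger's theorem in its algebraic form.

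\begin{theorem}[see \cite{Si}, {\cite[Ch.~10]{Be}}, {\cite[Table 1]{CS}}]\label{thm:berger}
The irreducible subalgebras of $\so(d)$ spanned by the values of their curvature tensors are:
\begin{enumerate}
\item $\su(m)$, $\fsp(m)$, $\g_2$ and $\mathfrak{spin}(7)$, whose curvature tensors are all Ricci flat;
\item the holonomy algebras of irreducible symmetric spaces. Except for $\so(d)$, $\fu(m)$ and $\fsp(m)\oplus\fsp(1)$, their curvature tensors are the multiples of that of the symmetric space.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:split}
If $H\neq0$ is indecomposable, one of the following holds.
\begin{enumerate}
\item[\rm(A)] $M$ is strictly nearly K\"ahler of dimension $6$ or nearly parallel $G_2$, and $\nabla$ is its characteristic connection.
\item[\rm(B)] $V=V_1$, and either $n=3$ or $\cK$ is spanned by the curvature tensor of an irreducible symmetric space.
\item[\rm(C)] $H\in\Lambda^3V_0\oplus\bigoplus_{i\geq1}V_0\otimes\Lambda^2V_i$. For each $i\geq1$, the space $E_i=\{H_\xi|_{V_i}:\xi\in V_0\}$ commutes with $\fb_i$. Either $\dim E_i=1$, $\fb_i=\fu(m_i)$ and $F\neq0$, or $\dim E_i\in\{2,3\}$ and $\fb_i=\fsp(m_i)$.
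\end{enumerate}
\end{lemma}

\begin{proof}
As $\fb_i$ annihilates $H$ and $V_i^\perp$, and $\fb_iV_i=V_i$, we have $H(V_i,V_i^\perp,V_i^\perp)=0$. So $H$ has components only in $\Lambda^3V_0$, $V_0\otimes\Lambda^2V_i$ and $\Lambda^3V_i$, and $E_i$ commutes with $\fb_i$.

If some $E_i$ vanishes, then $V_i$ splits off, so $V=V_i$. The groups $\mathrm U(m)$, $\Sp(m)$, $\Sp(m)\Sp(1)$ and $\mathrm{Spin}(7)$ contain $-1$ and fix no $3$-form, while $\mathrm{SO}(d)$ and $\SU(m)$ fix one only for $d=3$ and $m=3$. Hence (B) holds, or $\fk=\fb$ is $\su(3)$ or $\g_2$. In the latter cases (A) holds by \cite[\S2]{MS1}.

Suppose that all $E_i$ are non-zero. By Schur's lemma, $E_i$ consists of multiples of complex structures and generates an algebra $\C$ or $\HH$. Equation \eqref{eq:bianchi} with $X,Y,Z\in V_i$ and $U\in V_0$ shows that $E_i$ annihilates $H|_{V_i}$. Since $\exp(\pi J)=-1$ for a complex structure $J$, we get $H|_{V_i}=0$. The centralizer of $E_i$ in $\so(V_i)$ therefore lies in $\fk$. It contains $\fb_i$, and it is $\fu(m_i)$ or $\fsp(m_i)$, hence spanned by its curvature tensors. So it equals $\fb_i$. If $\dim E_i=1$, the kernel of $V_0\to E_i$ is a $K$-invariant hyperplane in $V_0$, whose normal lies in $F$.
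\end{proof}

A first consequence is that constant scalar curvature often needs no Einstein equation.

\begin{corollary}
If $\ker H=F=0$ and $H$ has no three-dimensional factor, then $\nabla\Ric^\nabla=0$. In particular $s^\nabla$ and $s^g$ are constant.
\end{corollary}

\begin{proof}
The claim is local, so let $H$ be indecomposable. In case (C), all $\fb_i$ are symplectic. All admissible tensors then have the same Ricci tensor, which is thus $K$-invariant and parallel. In cases (A) and (B), $S$ and the Ricci tensors of all admissible tensors are multiples of $g$, so $g$ is Einstein by Schur's theorem.
\end{proof}

%=====================================================================
\section{Einstein metrics with parallel skew torsion}
%=====================================================================

\subsection{The homogeneous model}

The $K$-average of an admissible tensor is admissible. Let $R_0$ be any $K$-invariant admissible tensor, with Ricci tensor $\Ric_0$. Following Nomizu \cite{No}, extend the bracket of $\fk$ to $\g=\fk\oplus V$ by
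$$
[A,X]=AX,\qquad [X,Y]=-R_0(X,Y)-H(X,Y).
$$
The Jacobi identity follows from invariance, from \eqref{eq:bianchi}, and from
$$
\cyc\,\langle R_0(H(X,Y),Z)U,U'\rangle=(R_0(U,U')\cdot H)(X,Y,Z)=0 .
$$
The subalgebra $\fk$ contains no non-zero ideal of $\g$. The canonical connection of the locally homogeneous space defined by $(\g,\fk)$ has torsion $H$ and curvature $R_0$.

The diagonal blocks of $\ad(A+X)$ are $\ad_\fk A$ and $A-H_X$, and the other two are $A'\mapsto-A'X$ and $Y\mapsto-R_0(X,Y)$. So the Killing form $\beta$ of $\g$ satisfies
\begin{equation}\label{eq:killing}
-\beta(A+X,A+X)=|\ad_\fk A|^2+|A-H_X|^2+2\,\Ric_0(X,X).
\end{equation}

\begin{definition}
Let $X_F$ be the orthogonal projection of $X$ to $F$. We set
$$
q_H(X,X)=\frac12\min_{A\in\fk}\left(|\ad_\fk A|^2+|A-H_X|^2\right)+\frac14|H_{X_F}|^2,
\qquad \kappa(H)=\min_{|X|=1}q_H(X,X).
$$
\end{definition}

The quadratic form $q_H\geq0$ is invariant under the whole stabilizer of $H$, so it is a parallel tensor on $M$. Moreover,
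\begin{equation}\label{eq:kappa}
\kappa(H)>0\iff\ker H=0 .
\end{equation}
Indeed, $q_H$ vanishes on $\ker H$. Conversely, let $\ker H=0$ and $q_H(X,X)=0$. Then $H_X$ is central in $\fk$, so $H_{AX}=0$ for all $A\in\fk$. Hence $X\in F$, and the second term forces $X=0$.

For example, $q_H=S/4$ in dimension $3$. On a Sasakian manifold of dimension at least $5$, $q_H=S/2$ on the contact distribution, and there $\Ric^\nabla+q_H$ is the transverse Ricci tensor.

\begin{proposition}\label{prop:model}
Let $(M,g,H)$ be Einstein with parallel skew torsion. There is exactly one $K$-invariant admissible $R_0$ with $\Ric_0=\lambda g$. If $\lambda\neq0$, there is a simply connected naturally reductive space $M_0$ with torsion $H$ and curvature $R_0$, and
$$
M_0\text{ is compact}\iff\beta\text{ is negative definite}\iff\lambda>-\kappa(H).
$$
\end{proposition}

\begin{proof}
For existence, average $R^\nabla$ in one frame. The difference of two solutions is an invariant element of $\cK$, hence the curvature tensor of a symmetric space. It is Ricci flat, so it vanishes.

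Let $\lambda\neq0$. Then $F=0$, so $\fk$ is its own normalizer in $\g$ and $\g$ has no centre. Therefore $\fk$ generates a closed subgroup of the simply connected group $G$ of $\g$; let $M_0$ be the quotient. If $\beta<0$, then $G$ is compact. If $M_0$ is compact, $\g$ embeds into the Lie algebra of its compact isometry group; having no centre, it satisfies $\beta<0$. The last equivalence is \eqref{eq:killing}.
\end{proof}

We call $M_0$ the \emph{model} of $M$. It depends only on $H$ and $\lambda$, and the model of a decomposable manifold is the product of the models of its factors. For Einstein manifolds, $R_0$ and $\g$ will always be those of Proposition \ref{prop:model}.

\subsection{The optimal compactness theorem}

\begin{theorem}\label{thm:myers}
Let $(M,g,H)$ be complete with $\nabla H=0$. If $\Ric^\nabla+q_H\geq c\,g$ for a constant $c>0$, then $M$ is compact and $\pi_1(M)$ is finite.
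\end{theorem}

\begin{proof}
We may assume that $M$ is simply connected, and must show that it is compact.

\emph{Step 1. There is an invariant admissible $R_0$ with $\Ric^\nabla\geq\Ric_0$ and $\Ric_0+q_H\geq c\,g$.}
Let $U$ be the sum of those $V_i$, $i\geq1$, for which $\fb_i$ is of the second kind in Theorem \ref{thm:berger}. For each of them, averaging the curvature tensor of the symmetric space gives an invariant element of $\cK$ whose Ricci tensor is a non-zero multiple of $g|_{V_i}$. For any invariant $R_0$, the form $\Ric_0+q_H$ respects the splitting of $V$ and is scalar on each $V_i$, $i\geq1$. We can therefore choose $R_0$ so that $\Ric_0+q_H=c\,g$ on $U$. In every frame $R^\nabla-R_0\in\cK$, so $\Ric^\nabla-\Ric_0$ is supported on $U$. The hypothesis on $U$ gives the first inequality, and the hypothesis on $U^\perp$ gives the second.

\emph{Step 2. The algebra $\g$ is compact, and $\g=\fk+[\g,\g]$.}
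By \eqref{eq:fixed}, the space $\fz=\{H_\xi+\xi:\xi\in F\}$ is central in $\g$. By \eqref{eq:killing} and Step 1, $\beta$ is negative definite on its complement $\fk\oplus F^\perp$. So $\g/\fz$ is compact semisimple, and $\g\cong\fz\oplus\g/\fz$ by Levi's theorem. Next, $\fk+[\g,\g]$ contains $\fk V+H(V,V)$, whose orthogonal complement in $V$ is $F\cap\ker H$. This intersection is zero, because $\Ric_0+q_H$ vanishes on it.

\emph{Step 3. Change of metric.}
Choose an invariant inner product on $\g$, and let $g'$ be the induced $K$-invariant inner product on $V\cong\g/\fk$. It defines a normal metric on the locally homogeneous space of $(\g,\fk)$. Its Ricci tensor $\Ric_0'$ is positive definite; we recall the argument (cf.\ \cite{Ber}). The sectional curvatures are $\frac14|[X,Y]_{\fk^\perp}|^2+|[X,Y]_\fk|^2$, so a null vector $X\in\fk^\perp$ of $\Ric_0'$ commutes with $\fk^\perp$. By invariance it commutes with $\fk$ as well. It is then orthogonal to $\fk+[\g,\g]=\g$, hence zero.

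The same $g'$ defines a $\nabla$-parallel metric on $M$, which is uniformly equivalent to $g$ and thus complete. The tensor $D=\nabla^{g'}-\nabla$ is an algebraic expression in $g'$ and $H$. So it is parallel, and
$$
R^{g'}(X,Y)=R^\nabla(X,Y)+[D_X,D_Y]+D_{H(X,Y)} .
$$
This formula also holds on the locally homogeneous space, with the same $D$ and with $R_0$ in place of $R^\nabla$. The Ricci contraction involves no metric, so on $M$
$$
\Ric^{g'}=\Ric_0'+(\Ric^\nabla-\Ric_0)\geq\Ric_0' .
$$
The Bonnet--Myers theorem for $g'$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $(M,g,H)$ be complete and Einstein with parallel skew torsion.
\begin{enumerate}
\item If $\lambda>-\kappa(H)$, then $M$ is compact and $\pi_1(M)$ is finite.
\item If $\lambda\leq-\kappa(H)$, there is a complete non-compact Einstein manifold with parallel skew torsion of the same type and with the same $\lambda$. It has a quotient with the same data and with fundamental group $\mathbb Z$.
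\end{enumerate}
\end{theorem}

\begin{proof}
The first part is a case of Theorem \ref{thm:myers}. For the second, let first $\lambda\neq0$. Then $M_0$ is non-compact. The identity component of the group of its isometries preserving $H$ is a non-compact connected Lie group acting properly. It contains a discrete infinite cyclic subgroup, which acts freely because it has no torsion.

If $\lambda=0$, then $\kappa(H)=0$, so $d=\dim\ker H>0$ by \eqref{eq:kappa}. The universal cover of $M$ has a factor tangent to $\ker H$. Replace this factor by $\R^d$, and divide by a translation.
\end{proof}

\subsection{The structure theorem}

Let $M$ be Einstein. Since $R_0\in S^2\fk$, there are linearly independent $Z_\alpha\in\fk$ and signs $\epsilon_\alpha$ with
\begin{equation}\label{eq:casimir}
R_0(X,Y)=-\sum\epsilon_\alpha\langle Z_\alpha X,Y\rangle Z_\alpha .
\end{equation}
The operator $C=-\sum\epsilon_\alpha Z_\alpha^2$ acts on every $\fk$-module. On $V$ it is the Ricci endomorphism, so $C|_V=\lambda$.

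Suppose that we are in case (C) of Lemma \ref{lem:split}. By pair symmetry, $R_0(V_i,V_j)=0$ for $i\neq j$. Hence $\fl=\fk\oplus V_0$ is a subalgebra of $\g$. For $i\geq1$ it acts on $V_i$ by $\rho_i(A+\xi)=(A-H_\xi)|_{V_i}$. Furthermore $\fl_i:=[V_i,V_i]\subset\fl$, and $[V_i,V_j]=0$ for distinct $i,j\geq1$. It follows that the spaces $\g_i:=\fl_i\oplus V_i$ are commuting ideals of $\g$. Put $\fb_i'=[\fb_i,\fb_i]$, which is $\su(m_i)$ or $\fsp(m_i)$.

\begin{lemma}\label{lem:signs}
We have $\g=\g_1\oplus\dots\oplus\g_r\oplus\g'$ for an ideal $\g'\subset\fl$. Moreover $\fb_i'\subset\fl_i$, and
\begin{equation}\label{eq:types}
\g_i\cong\begin{cases}\fsp(2)&\text{if }\lambda>0,\\ \su(m_i+1)&\text{if }\lambda=0,\\ \fsp(1,m_i)\ \text{ with } m_i\geq3&\text{if }\lambda<0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$ and write $m=m_i$. The algebra $\rho_i(\fl)$ normalizes $\fb_i$ and contains $\fb_i+E_i$, so it is $\fu(m)$ or $\fsp(m)\oplus\fsp(1)$. By the Jacobi identity,
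$$
R_i(X,Y):=-\rho_i([X,Y])=\big(R_0(X,Y)-H_{H(X,Y)}\big)\big|_{V_i},\qquad X,Y\in V_i,
$$
is a Riemannian curvature tensor with values in $\rho_i(\fl)$ and invariant under it. As in Proposition \ref{prop:model}, such a tensor is determined by its Ricci tensor, which is scalar. So $R_i$ is a multiple $c$ of the curvature tensor of $\C P^m$ or $\HH P^m$, normalized to maximal sectional curvature $4$. Contraction gives, for $0\neq Y\in V_i$ and an orthonormal basis $e_k$ of $V_i$,
\begin{equation}\label{eq:base}
\Ric(R_i)(Y,Y)=\lambda|Y|^2+\sum_k|H(e_k,Y)|^2>\lambda|Y|^2 .
\end{equation}

If $\fb_i=\fu(m)$, then $F\neq0$. So $\lambda=0$, and $c>0$ by \eqref{eq:base}.

Let $\fb_i=\fsp(m)$. As $\fb_i$ is a simple ideal and $R_0$ is invariant, we may take each $Z_\alpha$ in $\fb_i$ or in the complementary ideal. Those of the second kind act on $V_i$ as imaginary quaternions $z_\alpha$. Put $t=\sum\epsilon_\alpha\|z_\alpha\|^2$, where $\|\cdot\|$ is the quaternionic norm. The $\fsp(1)$-component of $R_i(X,Y)$ is $-2c\sum_{k=1}^3\langle J_kX,Y\rangle J_k$. It contributes $6c$ to the Ricci constant $(4m+8)c$ of $R_i$, so the $\fsp(m)$-component contributes $(4m+2)c$. The latter is also the $\fb_i$-component of $R_0$. Therefore
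$$
\lambda=(4m+2)c+t .
$$
The trace of $C$ on $\fsp(1)$ is $8t$. On the other hand $C=\lambda$ on $E_i$, which is a quotient of $V_0$, and $\fk$ acts trivially on the complement of $E_i$ in $\fsp(1)$, which has dimension at most one. Hence $8t=\lambda\dim E_i$. If $\dim E_i=3$, we obtain
\begin{equation}\label{eq:58}
(4m+2)c=\tfrac58\lambda,
\end{equation}
and \eqref{eq:base} becomes $(2-m)c>0$. So either $m=1$ and $c,\lambda>0$, or $m\geq3$ and $c,\lambda<0$. If $\dim E_i=2$, take $J_1\perp E_i$. All $z_\alpha$ are multiples of $J_1$, and the $J_1$-component of $R_i$ gives $t=2c$. Then $\lambda=8c=(4m+4)c$, and $c>0$ by \eqref{eq:base}. So $m=1$ and $\lambda>0$.

In every case $c\neq0$. The kernel of $\rho_i$ on $\fl_i$ is central in $\g_i$, and the quotient is the transvection algebra of the symmetric space with curvature $R_i$, that is, the simple algebra in \eqref{eq:types}. Since $\g_i$ is perfect, Levi's theorem shows that this kernel is zero. Thus $\rho_i:\fl_i\to\rho_i(\fl)$ is an isomorphism, and $\g'=\bigcap_i\ker\rho_i$ is a complementary ideal. Finally, $[\fb_i,\fl_i]\subset\fb_i\cap\fl_i$ has image $\fb_i'$ under $\rho_i$, so it equals $\fb_i'$.
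\end{proof}

We now describe the manifolds that correspond to the ideals $\g_i$. Let $\fh$ be $\su(m+1)$, $\fsp(m+1)$ or $\fsp(1,m)$ in its standard representation. Let $B=\SU(m)$ or $\Sp(m)$ be the stabilizer of the first basis vector $e_0$, and $U=\C^m$ or $\HH^m$ the off-diagonal block of $\fh$. A simply connected $(N,g_N)$ is \emph{of type $\fh$} if its cone $dr^2+r^2g_N$ carries a parallel $\SU(m+1)$-, $\Sp(m+1)$- or $\Sp(1,m)$-structure. Thus $N$ is Einstein--Sasaki, $3$-Sasakian or negative $3$-Sasakian \cite{BG}. In the last case $g_N$ has signature $(3,4m)$, and completeness refers to the metric with the sign reversed on the negative part.

Let $P_N\to N$ be the $B$-bundle of adapted frames of the cone along $r=1$ with first vector $\partial_r$. As $\nabla\partial_r=\mathrm{id}$ on $TN$, the Levi-Civita form restricts to a Cartan connection $\omega_N:TP_N\to\fh$. The curvature of the cone annihilates $\partial_r$ and hence its complex or quaternionic span. Therefore
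\begin{equation}\label{eq:block}
d\omega_N+\tfrac12[\omega_N,\omega_N]=W(\omega_U,\omega_U),
\end{equation}
where $\omega_U$ is the $U$-component and $W$ is, at each point, a Riemannian curvature tensor on $U$ with values in $\mathrm{Lie}(B)$. Conversely, any Cartan connection satisfying \eqref{eq:block} arises in this way. Indeed, $\vartheta=dr\,e_0+r\,\omega_Ne_0$ satisfies $d\vartheta+\omega_N\wedge\vartheta=0$, so $\omega_N$ is the Levi-Civita form of the cone over $g_N=\langle\omega_Ne_0,\omega_Ne_0\rangle$.

\begin{theorem}\label{thm:structure}
Let $(M,g,H)$ be complete, simply connected, indecomposable and Einstein with parallel skew torsion $H\neq0$. Then one of the following holds.
\begin{enumerate}
\item $M$ is nearly K\"ahler of dimension $6$ or nearly parallel $G_2$.
\item $R^\nabla=R_0$, and $M$ is naturally reductive.
\item $\g$ splits as in Lemma \ref{lem:signs} with $r\geq1$, and there are complete manifolds $N_i$ of type $\g_i$ with
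$$
M=(N_1\times\dots\times N_r\times G')/K' .
$$
Here $G'$ and $K'$ are the simply connected groups of $\g'$ and of the ideal $\fk'\subset\fk$ complementary to $\bigoplus\fb_i'$. The group $K'$ acts through Reeb flows and right translations. If $\theta$ is the $V$-component of $\omega=\sum\omega_{N_i}+\omega_{G'}$, with $\omega_{G'}$ the Maurer--Cartan form, then $g$ and $H$ pull back to $\langle\theta,\theta\rangle$ and $H(\theta,\theta,\theta)$.
\end{enumerate}
Conversely, in {\rm(3)} one may replace the $N_i$ by any complete manifolds of the same types. If the $K'$-orbits are the fibres of a submersion, its base is a complete Einstein manifold with parallel skew torsion with the same $H$ and $\lambda$.
\end{theorem}

\begin{proof}
Let $\omega:TP\to\g$ be the sum of the connection form and the solder form $\theta$. The structure equations say that
\begin{equation}\label{eq:structure}
d\omega+\tfrac12[\omega,\omega]=W(\theta,\theta),\qquad W=R^\nabla-R_0,
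\end{equation}
and $W$ is a function on $P$ whose values are Ricci flat elements of $\cK$. Any inner product on $\g$ gives a complete metric $|\omega|^2$ on $P$, because $M$ is complete and $K$ is compact. Let $\tilde P$ be the universal cover. Since $M$ is simply connected, the fibres of $\tilde P\to M$ are connected; they are the orbits of the universal cover $\tilde K$ of $K$.

If $W=0$, then $\omega$ is a complete Maurer--Cartan form, so $\tilde P=G$ and (2) holds. This covers case (B) of Lemma \ref{lem:split}, where $\cK$ has no non-zero Ricci flat element, and case (C) with $r=0$. Case (A) is (1).

There remains case (C) with $r\geq1$. Each $W_i$ is Ricci flat, so it takes values in $\fb_i'\subset\g_i$, and it involves only the $V_i$-components of its arguments. Put $\hat X=\omega^{-1}(X)$ for $X\in\g$. By \eqref{eq:structure}, $\hat X$ and $\hat Y$ commute if $X,Y$ lie in different ideals among $\g_1,\dots,\g_r,\g'$. If they lie in the same ideal, so does $\omega([\hat X,\hat Y])$. Choose an inner product making these ideals orthogonal. By Koszul's formula, the corresponding distributions on $\tilde P$ are parallel, and the fields $\hat X$ of one ideal are parallel along the other distributions. De Rham's theorem gives
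$$
\tilde P=P_1\times\dots\times P_r\times P',
$$
and each component of $\omega$ is pulled back from its own factor. On $P'$ it is a complete Maurer--Cartan form, so $P'=G'$.

The compact subgroup $B_i\subset K$ with Lie algebra $\fb_i'$ is simply connected. Its free action therefore lifts to $\tilde P$, where it moves only the factor $P_i$. The $\g_i$-component of $\omega$ is a Cartan connection on $P_i\to N_i:=P_i/B_i$ satisfying \eqref{eq:block}, with $U=V_i$. So $N_i$ is complete and of type $\g_i$. Finally $\tilde K=\prod B_i\times K'$, and $\fk'$ projects into the centralizer of $\fb_i'$ in $\fl_i$, which corresponds to the Reeb fields. This proves (3).

For the converse, the form $\omega$ on $\prod P_{N_i}\times G'$ satisfies the first equation in \eqref{eq:structure} with a Ricci flat $W=\sum W_i$. The fields $\hat A$, $A\in\fk$, are complete and are annihilated by the right hand side. They thus generate an action of $\tilde K$ under which $\omega$ is equivariant. The $V$- and $\fk$-components of $\omega$ induce on the orbit space a complete metric and a metric connection with parallel torsion $H$ and curvature $R_0+W$. This part of the argument does not require $\fk$ to be the full stabilizer of $H$.
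\end{proof}

\begin{corollary}\label{cor:rigid}
Let $(M,g,H)$ be complete and Einstein with parallel skew torsion, with $\lambda<0$. If $\lambda>-\kappa(H)$, or if $\ker H=0$ and $n\leq14$, then the universal cover of $M$ is the model $M_0$.
\end{corollary}

\begin{proof}
In both cases $\ker H=0$, so Theorem \ref{thm:structure} applies to each indecomposable factor. Alternative (1) has $\lambda>0$. Alternative (3) needs an ideal $\fsp(1,m)$ with $m\geq3$. Then $n\geq4m+3\geq15$, and $\lambda\leq-\kappa(H)$ by Proposition \ref{prop:model}.
\end{proof}

\subsection{Classification for positive scalar curvature}

If $Q$ is an invariant form on a Lie algebra containing $\fs\cong\fsp(1)=\mathrm{Im}\,\HH$, define $a(\fs)$ by $Q(z,z)=a(\fs)\|z\|^2$. The Casimir operator of $(\fs,Q)$ on the representation of spin $k$ is $4k(k+1)/a(\fs)$.

\begin{example}\label{exa:family}
Let $N$ be a compact simply connected $3$-Sasakian $7$-manifold with contact forms $\eta_1,\eta_2,\eta_3$. Let $j\geq1$ and $a_1,\dots,a_j>0$ with $a_1+\dots+a_j=\frac13$. Consider the Riemannian quotient
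$$
M(N;a_1,\dots,a_j)=\Big[\big(N,\ g_N-\tfrac12\textstyle\sum\eta_k^2\big)\times S^3(\sqrt{a_1})\times\dots\times S^3(\sqrt{a_j})\Big]\Big/\Sp(1),
$$
where $\Sp(1)$ acts by the Reeb flows on $N$ and by right translations on the spheres of radius $\sqrt{a_l}$. The action is free, and the quotient is diffeomorphic to $N\times(S^3)^{j-1}$.

This is the construction of Theorem \ref{thm:structure} for $\g=\fsp(2)\oplus\fsp(1)^{j}$, with $Q(X,X)=-\frac12\mathrm{Re}\tr X^2$ on $\fsp(2)$ and $a=a_l$ on the $l$-th copy of $\fsp(1)$. If $\fb_1,\fz_1\cong\fsp(1)$ are the diagonal blocks of $\fsp(2)$, the isotropy algebra is $\fb_1\oplus\fs$, with $\fs$ diagonal in $\fz_1\oplus\fsp(1)^j$. Its $Q$-orthogonal complement is $V=\HH\oplus(\R^3)^j$. Since $a(\fb_1)=\frac12$ and $a(\fs)=\frac12+\frac13=\frac56$, the Casimir operator is $6+\frac{18}5$ on $\HH$ and $\frac{48}5$ on $\R^3$. Thus $M(N;a_1,\dots,a_j)$ is Einstein with parallel skew torsion, with $\lambda=48/5$.

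For $j=1$ this is the nearly parallel $G_2$ deformation of $N$ treated in \cite{AF}. We are not aware of an earlier appearance of the family for $j\geq2$.
\end{example}

\begin{theorem}\label{thm:positive}
A complete simply connected manifold is Einstein with parallel skew torsion and $s^\nabla>0$ if and only if it is a product of manifolds from the following list, scaled to a common Einstein constant:
\begin{enumerate}
\item compact Riemannian Einstein manifolds of positive scalar curvature, with $H=0$;
\item compact strictly nearly K\"ahler $6$-manifolds and nearly parallel $G_2$ manifolds, with their characteristic connections;
\item normal homogeneous spaces of compact semisimple groups whose isotropy representation has a positive scalar Casimir operator, with their canonical connections;
\item the manifolds $M(N;a_1,\dots,a_j)$ of Example \ref{exa:family}.
\end{enumerate}
In particular, an indecomposable one with $H\neq0$ is homogeneous unless $n=6$ or $n\equiv1\bmod3$.
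\end{theorem}

\begin{proof}
The listed manifolds are Einstein with $\lambda>0$: see \cite{AF} for (2), \eqref{eq:casimir} for (3), and Example \ref{exa:family} for (4). Conversely, let $M$ be indecomposable with $H\neq0$, scaled so that $\lambda=48/5$. By Proposition \ref{prop:model}, $\g$ is compact semisimple. Since $C=\lambda$ on $\g/\fk$,
\begin{equation}\label{eq:eigen}
\text{every eigenvector of $C$ in $\g^\C$ with eigenvalue different from $\lambda$ lies in }\fk^\C .
\end{equation}

\emph{Step 1. The model is normal homogeneous.}
The $Z_\alpha$ span the image $\fh$ of $R_0$, and $\fh\oplus V$ is an ideal of $\g$. The complementary ideal is annihilated by $C$, so it lies in $\fk$ and is zero. Hence $\fh=\fk$. Following Kostant \cite{Ko}, define $Q$ on $\g$ by $Q|_V=g$, $Q(\fk,V)=0$ and $Q(Z_\alpha,Z_{\alpha'})=\epsilon_\alpha\delta_{\alpha\alpha'}$. It is invariant by \eqref{eq:casimir}.

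Write $\g=\g_+\oplus\g_-$ according to the sign of $Q$ on the simple ideals. The projection $\fk\to\g_-$ is onto, because a vector of $\g_-$ orthogonal to its image would lie in $V$. Its kernel $\fk\cap\g_+$ is positive definite. The orthogonal complement $\fk_-$ of this kernel in $\fk$ has dimension $\dim\g_-$, which is the index of $Q|_\fk$. So $\fk_-$ is negative definite. On $\g_-$, the operator $C$ is the Casimir operator of $\fk_-\cong\g_-$, and its eigenvalues are negative. By \eqref{eq:eigen} the ideal $\g_-$ lies in $\fk$, so it is zero. Thus $Q$ is positive definite.

This settles alternatives (1) and (2) of Theorem \ref{thm:structure}. Assume (3), so that $\g_1=\fsp(2)$ and $\fl_1=\fb_1\oplus\fz_1$ with $\fz_1\cong\fsp(1)$. We shall use the following remark twice. If $\g$ is a sum of two ideals and $\fk$ is the sum of its intersections with them, then $V=\fk^\perp$ and $H$ split accordingly. By indecomposability, one of the ideals then lies in $\fk$ and is zero.

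\emph{Step 2. The projection $\pi:\g\to\g_1$ maps $\fk$ onto $\fl_1$.}
We have $\fb_1\subset\pi(\fk)\subset\fl_1$. If the second inclusion is strict, then $\pi(\fk)\subset\fb_1\oplus\R J$ for some $0\neq J\in\fz_1$. This $J$ commutes with $\fk$, so it lies in $\fk$ by \eqref{eq:eigen}. The remark gives $\g=\fsp(2)$ and $\fk=\fsp(1)\oplus\fu(1)$. The model is then the nearly K\"ahler $\C P^3$, whose torsion has stabilizer $\su(3)\neq\fk$, a contradiction.

\emph{Step 3. Identification of $(\g,\fk)$.}
By Step 2, $\fk=\fb_1\oplus\fs\oplus\fk''$ is a sum of ideals, where $\fk''=\fk\cap\ker\pi$ and $\pi:\fs\to\fz_1$ is an isomorphism. The $\fk$-module $E_1\subset\fsp(1)$ has therefore dimension $3$. By \eqref{eq:58}, the Casimir operator of $\fb_1$ on $V_1$ is $\frac58\lambda=6$, so $a(\fz_1)=a(\fb_1)=\frac12$. The Casimir operator of $\fs$ on $E_1$ is $\lambda$, so $a(\fs)=\frac56$. Let $\ff_1,\dots,\ff_j$ be the simple ideals other than $\g_1$ in which $\fs$ has a non-zero projection $\fs_l$. Then
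$$
a(\fs_1)+\dots+a(\fs_j)=\tfrac56-\tfrac12=\tfrac13 .
$$
Lemma \ref{lem:wolf} of the Appendix shows that $\ff_l=\fs_l$ for all $l$. As $\fk''$ commutes with $\fs$, it projects trivially to each $\ff_l$. The remark now gives $\g=\g_1\oplus\ff_1\oplus\dots\oplus\ff_j$ and $\fk=\fb_1\oplus\fs$. These are the data of Example \ref{exa:family}. So $r=1$, and Theorem \ref{thm:structure} yields $M=M(N_1;a(\fs_1),\dots,a(\fs_j))$.
\end{proof}

The finiteness of the fundamental group can now be made quantitative.

\begin{theorem}\label{thm:volume}
Let $(M,g,H)$ be complete and Einstein with parallel skew torsion, with $0\neq\lambda>-\kappa(H)$. Then
$$
|\pi_1(M)|\,\vol(M)\leq\vol(M_0).
$$
Equality holds if and only if the universal cover of $(M,g,H)$ is the model $M_0$.
\end{theorem}

\begin{proof}
For $\lambda<0$, equality always holds by Corollary \ref{cor:rigid}. Let $\lambda>0$. We may assume that $M$ is simply connected and indecomposable.

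If $H=0$, or if $M$ is nearly K\"ahler of dimension $6$ or nearly parallel $G_2$, then $g$ is Einstein. A round sphere of suitable radius has the same $H$ and $\lambda$ and has $K$-invariant curvature, so it is the model. Bishop's theorem gives the inequality. In the case of equality $g$ is round, so $R^\nabla$ is $K$-invariant and equals $R_0$.

Otherwise, the preceding proof shows that $M=M_0$, or that $M=M(N;a_1,\dots,a_j)$ and $M_0=M(S^7;a_1,\dots,a_j)$. All $\Sp(1)$-orbits in Example \ref{exa:family} are spheres of radius $\sqrt{5/6}$. Hence $\vol(M)/\vol(M_0)=\vol(N)/\vol(S^7)$, and Bishop's theorem applies to $N$, which satisfies $\Ric=6g_N$.
\end{proof}

\subsection{Two examples}

\begin{example}[Compactness without positive Ricci curvature]\label{exa:S3S3}
Let $2<t<4$, and give $\fsp(1)^3$ the form $Q=\|z_1\|^2+\|z_2\|^2-t\|z_3\|^2$. The orthogonal complement of the diagonal is spanned by the vectors $(z,-z,0)$ and $(tz,tz,2z)$, and $Q$ is positive definite on it. This defines a naturally reductive metric on $S^3\times S^3$. The isotropy representation consists of two adjoint representations, so $\Ric^\nabla=\lambda g$ with $\lambda=-8/(t-2)$. Formula \eqref{eq:killing}, applied to this pair of Lie algebras, gives $S=-\beta-2\lambda g>0$. Thus $\ker H=0$, and for $X=(z,-z,0)\neq0$,
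$$
\Ric^g(X,X)=\Big(2-\frac4{t-2}\Big)|X|^2<0 .
$$
By the second case of Corollary \ref{cor:rigid}, this compact space is its own model. Hence $\lambda>-\kappa(H)$, and Theorem \ref{thm:optimal} forces compactness although the Bonnet--Myers theorem for $g$ does not apply.
\end{example}

\begin{example}[The volume bound fails for $\lambda=0$]
Let $\Sigma$ be the $2$-sphere of curvature $1/4$, and let $Y$ be $\C P^2$ or $\C P^1\times\C P^1$ with its K\"ahler metric satisfying $\Ric=g$. Let $M_Y$ be the simply connected circle bundle over $\Sigma\times Y$ with metric $\eta^2+g_\Sigma+g_Y$, where $d\eta=\frac12\Omega_\Sigma+\Omega_Y$ in terms of the K\"ahler forms. The torsion $H=\eta\wedge d\eta$ is parallel and has the same type in both cases. On horizontal vectors $\Ric^\nabla=\Ric^{\Sigma\times Y}-S/2=0$, so $\lambda=0$. Here $K=\mathrm U(1)\times\mathrm U(2)$, and it is $M_{\C P^2}$ that has curvature $R_0$.

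The class $[d\eta]/2\pi=2c_1(\Sigma)+c_1(Y)$ is $(4,3)$ in the first case and $(4,2,2)$ in the second. So the fibres have lengths $2\pi$ and $4\pi$. Since $c_1(Y)^2$ is $9$ and $8$ respectively, $\vol(M_{\C P^1\times\C P^1})=\frac{16}9\vol(M_{\C P^2})$.
\end{example}

%=====================================================================
\appendix
\section{Appendix: A Casimir estimate}
%=====================================================================

We keep the notation of Step 3 in the proof of Theorem \ref{thm:positive}.

\begin{lemma}\label{lem:wolf}
Let $\ff\neq\g_1$ be a simple ideal in which $\fs$ has a non-zero projection $\fs_\ff$, so that $a:=a(\fs_\ff)\leq\frac13$. Then $\ff=\fs_\ff$.
\end{lemma}

\begin{proof}
Let $C''\geq0$ be the Casimir operator of $\fk''$. On the part of $\ff$ of spin $k$ under $\fs$, we have $C=\frac{24}5k(k+1)+C''$. An irreducible $\fk$-submodule of $\ff$ with $k\neq0$ is not contained in $\fk$, because $\fk\cap\ff\subset\fk''$. So $C=\frac{48}5$ on it. Consequently
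$$
\ff=\fc\oplus\fp\oplus\fe,
$$
with summands of spin $0$, $\frac12$ and $1$. We have $C''=6$ on $\fp$, and $\fk''$ annihilates $\fe$.

\emph{Step 1. The space $\fe$ equals $\fs_\ff$, and this is the subalgebra of a highest root.}
The subalgebra $\fe'\subset\fc\oplus\fe$ generated by $\fe$ is perfect, hence semisimple, and it commutes with $\fk''$. The space $\fe'\cap\fc$ commutes with $\fk$, so it lies in $\fk\cap\ff\subset\fk''$ by \eqref{eq:eigen}. It is therefore central in $\fe'$, and zero. Thus $\fe$ is a subalgebra, and invariance of $Q$ gives $[\fc,\fe]=0$.

Take $0\neq z\in\fs_\ff$, and let $\fe_0$ be its centralizer in $\fe$. An element of $\exp\ad\fs_\ff$ sending $z$ to $-z$ acts as $-1$ on the Lie algebra $\fe_0$, which is thus abelian. Since $\ff$ is simple, the centralizer $\fc\oplus\fe_0$ of $z$ acts irreducibly on the top eigenspace of $i\ad z$ in $\ff^\C$. It acts by commuting operators, so this eigenspace is a line, namely a highest root space. This proves the claim.

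Suppose now that $\ff\neq\fs_\ff$. Then $(\ff,\fs_\ff\oplus\fc)$ is the symmetric pair of a Wolf space \cite{Wo}, \cite[Ch.~14]{Be}, with tangent space $\fp\neq0$.

\emph{Step 2. The case $\ff=\fsp(p+1)$, $p\geq1$.}
Here $\fp^\C=\C^2\otimes\C^{2p}$ and $\fc^\C=S^2\C^{2p}$. Let $u\in\C^{2p}$ be a highest weight vector for $\fk''$, of weight $\mu$, and let $\varrho$ be half the sum of the positive roots of $\fk''$. Then $u^2\in\fc^\C$ is an eigenvector of $C$ with eigenvalue
$$
\langle2\mu,2\mu+2\varrho\rangle\geq2\langle\mu,\mu+2\varrho\rangle=12>\lambda .
$$
By \eqref{eq:eigen}, its real and imaginary parts lie in $\fk\cap\ff\subset\fk''$. As $\Sp(p)$ is transitive on the unit sphere, $u^2$ is a long root vector. So these two elements generate a conjugate of $\fs_\ff$ inside $\fk''$, under which $u$ has spin $\frac12$. Its Casimir operator is at most $C''$, whence $6\geq3/a\geq9$, a contradiction.

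\emph{Step 3. The other cases.}
Let $\fa$ run through the simple ideals and the centre of $\fc$; the centre has dimension at most one. Let $w$ and $\gamma$ be the Casimir eigenvalues of $\fa$ on $\fp$ and on $\fa$, for the inner product of $\ff$ in which long roots have squared length $2$. For $Q$ these eigenvalues are $2w/a$ and $2\gamma/a$. Put
$$
x_\fa=\frac1{\dim\fa}\sum_\alpha|\pr_\fa Z_\alpha|_Q^2 .
$$
The algebra $\fk''$ projects into $\fc$, while $\fb_1\oplus\fs$ has no component in $\fc$. The trace form of $\fp$ is a multiple of $Q$ on each $\fa$ and makes different $\fa$ orthogonal. So the mean eigenvalue of $C''$ on $\fp$ is $\sum 2wx_\fa/a=6$. Likewise, the mean eigenvalue of $C$ on $\fa$ is $2\gamma x_\fa/a$. Now $C\geq\lambda(1-\pr_\fk)$ on $\g$, and taking the trace over $\fa$ gives $2\gamma x_\fa/a\geq\lambda(1-x_\fa)$. Therefore
$$
6\geq\sum_\fa\frac{2\lambda w}{\lambda a+2\gamma},\qquad\text{and so}\qquad
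T:=\sum_\fa\frac{8w}{8+5\gamma}\leq1,
$$
using $\lambda=\frac{48}5$ and $a\leq\frac13$. The values are as follows. As a check, $\sum w=h^\vee-\frac32$, with $h^\vee$ the dual Coxeter number of $\ff$.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|l|l|l|}\hline
\ff&\fc&(w,\gamma)&T\\ \hline\hline
\su(p+2),\ p\geq1&\fu(1)\oplus\su(p)&\big(\frac{p+2}{2p},0\big),\ \big(\frac{p^2-1}p,2p\big)&\frac{p+2}{2p}+\frac{4(p^2-1)}{p(5p+4)}\\ \hline
\so(p+4),\ p\geq3&\fsp(1)\oplus\so(p)&\big(\frac32,4\big),\ (p-1,2p-4)&\frac37+\frac{4(p-1)}{5p-6}\\ \hline
G_2&\fsp(1)&\big(\frac52,\frac43\big)&15/11\\ \hline
F_4&\fsp(3)&\big(\frac{15}2,8\big)&5/4\\ \hline
E_6&\su(6)&\big(\frac{21}2,12\big)&21/17\\ \hline
E_7&\so(12)&\big(\frac{33}2,20\big)&11/9\\ \hline
E_8&E_7&\big(\frac{57}2,36\big)&57/47\\ \hline
\end{array}
$$
For $\so(4)$, the entry is the combined contribution of its two ideals. In the first row, $T>1$ is immediate for $p=1,2$, and for $p\geq3$ both terms exceed $\frac12$. In the second row, $T>\frac37+\frac45$. So $T>1$ in every case, a contradiction.
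\end{proof}

\end{document}
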